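\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\Xs}{\mathcal X^s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bs}{\mathbf s}
\newcommand{\mm}{\mathbf m}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Sharp tunneling asymptotics for Ising and Potts models\\ on grid graphs in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

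\begin{document}
\maketitle

\begin{abstract}
We study the Metropolis dynamics of the ferromagnetic $q$-state Potts model without external field on a fixed finite graph, as the inverse temperature tends to infinity. For grid graphs of any dimension and any side lengths, with open or periodic boundary conditions, we compute the exact energy barrier between the $q$ stable configurations. This extends the two-dimensional theorem of Nardi and Zocca and settles a conjecture of Kim and Seo. We obtain sharp asymptotics for the tunneling times, the spectral gap and the mixing time. In every dimension we identify the prefactor for large grids, with an error term whose order is optimal in dimension three and higher. On an arbitrary connected graph the same low-temperature asymptotics hold, and the barrier is the cutwidth of the graph.
\end{abstract}

\section{Introduction and main results}

\subsection{Model description}
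The Potts model describes interacting spins that take one of $q\ge2$ values, called colors; for $q=2$ it is the Ising model. Let $G=(V,E)$ be a finite connected graph with $N\ge 2$ vertices, possibly with parallel edges, and let $\cX=\{1,\dots,q\}^V$. In the ferromagnetic model without external field, the \textit{energy} of a configuration and the \textit{Gibbs measure} at inverse temperature $\beta>0$ are
\[
H(\sigma):=\sum_{\{u,v\}\in E}\ind{\sigma(u)\ne\sigma(v)},\qquad \mu_\beta(\sigma):=Z_\beta^{-1}e^{-\beta H(\sigma)},
\]
where $Z_\beta$ is the normalizing constant. This energy differs from the one in~\cite{NZ} by an additive constant.

The spins evolve according to the discrete-time \textit{Metropolis chain} $\{X_t\}_{t\ge0}$. If $\sigma$ and $\sigma'$ differ at exactly one vertex, then
\[
P_\beta(\sigma,\sigma'):=\frac1{qN}\,e^{-\beta[H(\sigma')-H(\sigma)]^+},
\]
and with the remaining probability the chain stays at $\sigma$. The chain is reversible with respect to $\mu_\beta$.

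\subsection{Main results}
As $\beta\to\infty$, the measure $\mu_\beta$ converges to the uniform distribution on the set $\Xs=\{\bs_1,\dots,\bs_q\}$ of \textit{stable configurations}, where $\bs_a$ has color $a$ everywhere. We are interested in the transitions between them. Let $\tau^\sigma_{\mathcal Y}$ be the first time $t>0$ at which the chain started in $\sigma$ is in $\mathcal Y\subset\cX$. Let $\rho_\beta$ be the spectral gap of $P_\beta$, and let
\[
t^{\rm mix}_\beta(\eps):=\min\Big\{t\ge0:\ \max_\sigma\|P^t_\beta(\sigma,\cdot)-\mu_\beta\|_{\rm TV}\le\eps\Big\}.
\]
We write $a_\beta\sim b_\beta$ if $a_\beta/b_\beta\to1$ as $\beta\to\infty$.

For integers $2\le K_1\le\dots\le K_d$, the $K_1\times\dots\times K_d$ \textit{grid} $\Lambda$ is the Cartesian product of paths (\textit{open} boundary conditions) or of cycles (\textit{periodic} boundary conditions) with $K_1,\dots,K_d$ vertices. A cycle with two vertices is a double edge. Put $N_0:=1$ and $N_i:=K_1\cdots K_i$, so that $N=N_d$. Let $\mathfrak p$ be the number of permutations $\pi$ of $\{1,\dots,d\}$ with $K_{\pi(i)}=K_i$ for all $i$, and set
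\[
w:=\begin{cases}2&\text{if $\Lambda$ is periodic,}\\ 1&\text{if $\Lambda$ is open,}\end{cases}
\qquad\qquad
\kappa_0:=\begin{cases}1/(2^d\mathfrak p)&\text{if $\Lambda$ is periodic,}\\ N/(2^d\mathfrak p)&\text{if $\Lambda$ is open.}\end{cases}
\]

\begin{thm}[Sharp asymptotics for the Potts model on grid graphs]\label{thm:main}
Let $q\ge 2$ and let $\Lambda$ be a $K_1\times\dots\times K_d$ grid with exactly $r\ge 0$ sides of length $2$. Define
\begin{equation}\label{eq:Gamma}
\Gamma(\Lambda):=w\Big(\Big\lfloor\frac{2^{r+1}}3\Big\rfloor+\sum_{i=r+1}^dN_{i-1}\Big),
\end{equation}
so that for $r\le1$
\begin{equation}\label{eq:Gamma2}
\Gamma(\Lambda)=w\,(1+K_1+K_1K_2+\dots+K_1K_2\cdots K_{d-1}).
\end{equation}
There is a constant $\kappa=\kappa(\Lambda,q)\in(0,\infty)$, given by~\eqref{eq:kappa}, such that the following hold with $T_\beta:=\kappa Ne^{\beta\Gamma(\Lambda)}$, for all distinct $\bs,\bs'\in\Xs$.
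\begin{itemize}
\item[\textup{(i)}] $\E\tau^{\bs}_{\Xs\setminus\{\bs\}}\sim\frac q{q-1}T_\beta$ and $\E\tau^{\bs}_{\bs'}\sim q\,T_\beta$.
\item[\textup{(ii)}] Each of these two tunneling times, divided by its mean, converges in distribution to $\mathrm{Exp}(1)$.
\item[\textup{(iii)}] $\rho_\beta\sim1/T_\beta$, and $t^{\rm mix}_\beta(\eps)\sim T_\beta\log\frac{1-1/q}{\eps}$ for $0<\eps<1-1/q$.
\item[\textup{(iv)}] If $d\ge2$ and $K_1\ge3$, then
\[
1-C_d\,K_1^{-1/(d-1)}\le\frac{\kappa}{\kappa_0}\le1+\frac2{K_1}.
\]
If $d\ge3$ and $K_1=\dots=K_d$ is large enough in terms of $d$, then also $\kappa/\kappa_0\le1-c_d\,K_1^{-1/(d-1)}$. The constants $C_d,c_d>0$ depend only on $d$.
\end{itemize}
\end{thm}

The first three statements have a counterpart on every graph. For $A\subseteq V$ let $\partial A$ be the set of edges with exactly one endpoint in $A$. The \textit{cutwidth} $\cw(G)$ is the minimum, over all orderings $v_1,\dots,v_N$ of $V$, of $\max_t|\partial\{v_1,\dots,v_t\}|$.

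\begin{thm}[Arbitrary graphs]\label{thm:general}
For every finite connected graph $G$ with $N\ge2$ vertices and every $q\ge2$, statements \textup{(i)--(iii)} of Theorem~\ref{thm:main} hold with $T_\beta:=\kappa Ne^{\beta\cw(G)}$, where $\kappa=\kappa(G,q)\in(0,\infty)$ is given by~\eqref{eq:kappa}.
\end{thm}

We record what Theorem~\ref{thm:main} says for the Ising model on the discrete torus.

\begin{cor}[Ising model on the torus]
Let $q=2$ and $\Lambda=(\Z/K\Z)^d$ with $d\ge2$ and $K\ge3$. Then
\[
\E\tau^{\mathbf{-1}}_{\mathbf{+1}}\sim2\kappa K^d\exp\Big(2\beta\,\frac{K^d-1}{K-1}\Big),\qquad\text{where}\quad\kappa=\frac{1+O_d(K^{-1/(d-1)})}{2^d\,d!}.
\]
\end{cor}

\subsection{Related results and discussion}
Nardi and Zocca~\cite{NZ} proved that~\eqref{eq:Gamma2} is the energy barrier for $d=2$. They deduced the exponential law and the logarithmic asymptotics of the quantities in (i) and (iii). Bet, Gallo and Nardi~\cite{BGN} then described the gates and the typical trajectories in two dimensions. Kim and Seo obtained the Eyring--Kramers law (i) and the limit of $\kappa$ for $d=2$ and $K_1\ge11$ in~\cite{KS2}, and treated growing two-dimensional volumes in~\cite{KSL}. In~\cite{KS3} they determined the barrier, the Eyring--Kramers law and the limit of $\kappa$ for $d=3$ and $K_1\ge2829$. They conjectured there (Section~2.2) that~\eqref{eq:Gamma2} is the barrier in all dimensions, leaving $d\ge4$ open.

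Theorem~\ref{thm:main} proves this conjecture with no largeness assumption. Formula~\eqref{eq:Gamma2} is correct exactly when at most one side has length $2$, and~\eqref{eq:Gamma} covers the remaining degenerate grids. Our $\kappa$ is normalized as in~\cite{KS2,KS3}, and in the periodic case (iv) gives back their limits $\frac14,\frac18$ for $d=2$ and $\frac18,\frac1{16},\frac1{48}$ for $d=3$. (For open grids, a remark in Section~3.5 of the arXiv version of~\cite{KS2} has the factor $K_1K_2$ in the denominator, which we take to be a misprint.) Those papers describe the whole saddle plateau. We only identify many disjoint gates in it, which is enough for (iv).

The cutwidth was used by Berger, Kenyon, Mossel and Peres~\cite{BKMP} to bound relaxation times from above. The matching lower bound on the barrier comes from the uncrossing argument of Bienstock and Seymour~\cite{BS}. The passage from the energy landscape to (i)--(iii) uses standard ideas on capacities and trace processes~\cite{BeL,BdH}, which the color symmetry makes very short here.

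Most of our work is combinatorial. Cutwidths of grids were studied in dimensions two and three by Rolim, S\'ykora and Vrt'o~\cite{RSV}, and for equal sides by Nakano~\cite{Na}. The difficulty is that the edge-isoperimetric problem on a grid has in general no nested solutions~\cite{BL}. Azizo\u{g}lu and E\u{g}ecio\u{g}lu~\cite{AE1,AE2} computed the bisection width of open grids by giving each line a parabolic cost; see~\cite{AF} for tori. The bisection width is a lower bound for the cutwidth, but it equals~\eqref{eq:Gamma2} only when $K_2,\dots,K_d$ are all odd. We use their idea with a different cost for even sides. This cost has a flat top, and it is the edge-boundary profile of a complete graph minus a perfect matching, a graph of the kind studied by Bezrukov and Els\"asser~\cite{BE}. Our induction is related to the local--global principle of Ahlswede and Cai~\cite{AC} and to Lev's inequalities for Takagi functions~\cite{Lev}. The gates are found with a stability argument of Friedgut--Kalai--Naor type~\cite{FKN}.

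Grids that are periodic in only some directions are covered by Theorem~\ref{thm:general}, but we do not compute their cutwidth.

\section{Geometry of configurations and the energy landscape}\label{sec2}

A \textit{move} is an unordered pair of configurations that differ at exactly one vertex. A \textit{path} is a finite sequence of configurations in which consecutive terms are equal or form a move. The \textit{height} of a move or of a path is the largest energy of its configurations. The \textit{communication energy} $\Phi(\sigma,\sigma')$ is the smallest height of a path from $\sigma$ to $\sigma'$, and $\Phi(\sigma,\Xs):=\min_a\Phi(\sigma,\bs_a)$.

\begin{thm}[Structure of the energy landscape]\label{thm:land}
For every finite connected graph $G$ with $N\ge2$ and every $q\ge2$:
\begin{itemize}
\item[\textup{(i)}] $\Phi(\bs,\bs')=\cw(G)$ for all distinct $\bs,\bs'\in\Xs$;
\item[\textup{(ii)}] $\Phi(\sigma,\Xs)-H(\sigma)\le\cw(G)-1$ for all $\sigma\notin\Xs$;
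\item[\textup{(iii)}] if $G$ is a grid $\Lambda$, then $\cw(\Lambda)=\Gamma(\Lambda)$.
\end{itemize}
\end{thm}

After fixing notation in Subsection~\ref{sub:not}, we treat general graphs in Subsection~\ref{sub:exp}. Subsections~\ref{sub:ref} and~\ref{sub:iso} contain the upper and the lower bound for grids, and Subsection~\ref{sub:pf} combines them. In Subsection~\ref{sub:gates} we find the gates that determine the prefactor.

\subsection{Definitions and notation}\label{sub:not}
A \textit{set path} is a finite sequence of subsets of $V$ in which consecutive terms differ in at most one vertex. We write $\|a\|_k$ for the distance from $a$ to $k\Z$.

The vertex set of a grid is $V=\prod_i\{0,\dots,K_i-1\}$. A \textit{line} in direction $i$ is obtained by fixing all coordinates except the $i$-th. It is \textit{mixed} for $A\subseteq V$ if it meets both $A$ and its complement. Let $n_i(A)$ be the number of mixed lines in direction $i$, and let $n(A):=\sum_in_i(A)$. Every mixed line contains at least $w$ edges of $\partial A$, so
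\begin{equation}\label{eq:lines}
|\partial A|\ge w\,n(A).
\end{equation}
Equality holds if and only if $A$ meets every mixed line in an arc (periodic case) or in an interval containing an endpoint (open case).

The \textit{slices} $A^0,\dots,A^{K_i-1}$ of $A$ in direction $i$ are the sets $\{x\in A:x_i=j\}$, regarded as subsets of the grid with the $i$-th factor removed. They satisfy
\begin{equation}\label{eq:slices}
n(A)=n_i(A)+\sum_jn(A^j),\qquad n_i(A)\ge\max_j|A^j|-\min_j|A^j|.
\end{equation}
The \textit{index} of $x\in V$ is $\sum_ix_iN_{i-1}$. For $0\le m\le N$, let $I_m$ be the set of vertices of index less than $m$.

\subsection{Monotone paths and the expansion algorithm}\label{sub:exp}
In this subsection $G$ is arbitrary. The first lemma says that nothing is gained by removing vertices. Its proof follows~\cite{BS}.

\begin{lem}[Monotone paths suffice]\label{lem:mono}
Every set path from $\emptyset$ to $V$ contains a set $A$ with $|\partial A|\ge\cw(G)$.
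\end{lem}
\begin{proof}
Let the set path have $k$ steps, and let $h$ be the largest value of $|\partial A|$ on it. Consider all sequences $\emptyset=B_0,B_1,\dots,B_k=V$ with $|B_t\setminus B_{t-1}|\le1$ and $|\partial B_t|\le h$. Choose one that minimizes $\sum_t|\partial B_t|$ and, subject to this, $\sum_t|B_t|$.

We have $|\partial(B_{t-1}\cup B_t)|\ge|\partial B_t|$, since otherwise $B_t$ could be replaced by the union. By submodularity of the cut function, $|\partial(B_{t-1}\cap B_t)|\le|\partial B_{t-1}|$. Hence $B_{t-1}$ may be replaced by the intersection, and minimality forces $B_{t-1}\subseteq B_t$. So the $B_t$ are the initial segments of an ordering of $V$, and $h\ge\cw(G)$.
\end{proof}

The next lemma plays the role of the expansion algorithm of~\cite{NZ}, and it can be started from any configuration.

\begin{lem}[Expansion of one color]\label{lem:exp}
Let $\sigma\in\cX$, let $a$ be a color, and put $S:=\sigma^{-1}(a)$. If $\sigma^A$ is obtained from $\sigma$ by giving color $a$ to all of $A\subseteq V$, then
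\[
H(\sigma^A)+|\partial(A\cap S)|\le H(\sigma)+|\partial A|.
\]
\end{lem}
\begin{proof}
We compare the contributions of an edge $\{u,v\}$ to the two sides. If $u,v\notin A$, they are equal. If $u,v\in A$, the left side receives $1$ only when exactly one of $u,v$ lies in $S$, and then $\sigma(u)\ne\sigma(v)$. If $u\in A$ and $v\notin A$, the claim is $\ind{\sigma(v)\ne a}+\ind{\sigma(u)=a}\le\ind{\sigma(u)\ne\sigma(v)}+1$, which is clear.
\end{proof}

\subsection{Reference path between stable configurations}\label{sub:ref}
On a grid, the reference path recolors the vertices in order of increasing index.

\begin{prop}[Reference path]\label{prop:ref}
For $0\le m\le N$ we have $|\partial I_m|=w\,n(I_m)\le\Gamma(\Lambda)$, and
\begin{equation}\label{eq:lex}
n_i(I_m)=\min\{N_{i-1},\|m\|_{N_i}\}.
\end{equation}
\end{prop}
\begin{proof}
The set $I_m$ meets each line in an initial interval, so~\eqref{eq:lines} is an equality. A line in direction $i$ consists of the vertices with indices $u+jN_{i-1}+lN_i$, $0\le j<K_i$, for some fixed $l$ and $0\le u<N_{i-1}$. It is mixed exactly when $u<m-lN_i\le u+N_i-N_{i-1}$. This forces $l=\lfloor m/N_i\rfloor$, and counting the possible $u$ gives~\eqref{eq:lex}.

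It remains to bound the contribution of the sides of length $2$. Since $\|m\|_{2^{i-1}}+\|m\|_{2^i}=\min\{2\|m\|_{2^i},2^{i-1}\}$ for $i\ge1$ and $\|m\|_1=0$, grouping the terms in pairs gives
\begin{equation}\label{eq:cube}
\sum_{i=1}^r\|m\|_{2^i}\le2^{r-1}+2^{r-3}+\dots=\Big\lfloor\frac{2^{r+1}}3\Big\rfloor.
\end{equation}
Together with~\eqref{eq:lex} this yields $w\,n(I_m)\le\Gamma(\Lambda)$.
\end{proof}

Equality holds in~\eqref{eq:cube} if the $r$ lowest binary digits of $m$, starting from the lowest, are $1,0,1,0,\dots$, because then $\|m\|_{2^i}\ge2^{i-2}$ for $1\le i\le r$.

\subsection{An isoperimetric inequality for mixed lines}\label{sub:iso}
In general $I_m$ does not minimize $n(A)$ among sets of size $m$. We prove a lower bound for all sizes which is attained at one where $n(I_m)$ is maximal. Throughout, functions on $\Z$ are extended to $\R$ by linear interpolation.

For $L\ge2$ let $\chi_L$ be the $L$-periodic function with $\chi_L(a)=a(L-a)$ for $a=0,\dots,L$. Define
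\[
\xi_L(a):=\begin{cases}\chi_L(a)&\text{if $L$ is odd or $L=2$,}\\ \chi_L(a)-\|a\|_L&\text{if $L\ge4$ is even,}\end{cases}
\qquad\gamma_L:=\max\xi_L,\qquad\phi_L:=\xi_L/\gamma_L.
\]
For $L\ge3$ and $c:=\lfloor(L-1)/2\rfloor$, the successive slopes of $\xi_L$ on $[0,L]$ are
\[
2c,\ 2c-2,\ \dots,\ 2,\ 0,\ -2,\ \dots,\ -2c,
\]
where $0$ occurs twice if $L$ is even. Thus $\gamma_L=c(c+1)$, and $\phi_L=1$ on $[c,c+1]$. For $L=2$ the slopes are $1,-1$, and $\gamma_2=1$. In particular $\gamma_L$ is nondecreasing in $L$. Since $L/4\le c$ for $L\ge3$, we have for every $L\ge2$
\begin{equation}\label{eq:drop}
\phi_L'(t)-\phi_L'(t+1)=2/\gamma_L\qquad\text{for almost every }t\in(0,L/4).
\end{equation}
Both $\chi_L$ and $\phi_L$ are concave nondecreasing functions of $\|\cdot\|_L$ that vanish at $0$. Hence they are even and subadditive on $\R$.

For $2\le L_1\le\dots\le L_s$ put
\[
g_{L_1,\dots,L_s}(m):=\sum_{i=1}^sL_1\cdots L_{i-1}\,\phi_{L_i}\Big(\frac m{L_1\cdots L_{i-1}}\Big)=\phi_{L_1}(m)+L_1\,g_{L_2,\dots,L_s}(m/L_1),
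\]
with $g=0$ for the empty list. This function is linear between consecutive integers. Its slope on $(m,m+1)$ is the sum over $i$ of the slope of $\phi_{L_i}$ on $(x_i,x_i+1)$, where $x_1,\dots,x_s$ are the digits of $m$ in the mixed radix $(L_1,\dots,L_s)$. When $m$ increases by one, at most one digit increases, and it does so by one. Any other digit that changes is reset to $0$, which raises the slope. Therefore
\begin{equation}\label{eq:kink}
\text{at each integer, the slope of $g_{L_1,\dots,L_s}$ decreases by at most $2/\gamma_{L_1}$.}
\end{equation}

\begin{prop}[Isoperimetric inequality]\label{prop:iso}
Every subset $A$ of the $K_1\times\dots\times K_d$ grid satisfies $n(A)\ge g_{K_1,\dots,K_d}(|A|)$.
\end{prop}

The proof takes three lemmas. The \textit{range} of an integer vector is its largest entry minus its smallest, and the vector is \textit{balanced} if its range is at most $1$. The first lemma is a case of Lindsey's theorem~\cite{Li}; we include a short proof.

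\begin{lem}[Young diagrams in a square]\label{lem:lindsey}
Let $\lambda$ be a Young diagram with $M$ cells inside a $k\times k$ square. Summing over the $2k$ rows and columns $\ell$ of the square,
\[
\sum_\ell\chi_k(|\lambda\cap\ell|)\ge k\chi_k(M/k)+\chi_k(M),
\]
with equality if the $k$ row lengths are balanced.
\end{lem}
\begin{proof}
The equality case is immediate. Let $m_1\ge\dots\ge m_k$ be the row lengths and put $z_j:=m_j+j$. The columns contribute $\sum_{i<j}(m_i-m_j)=\sum_j(k+1-2j)m_j$, so the left side equals $(2k+1)M+\sum_jj^2-\sum_jz_j^2$. Since $z_{j+1}\le z_j+1$ and $z_1\le z_k+1$, the values $z_j$ fill an interval of integers.

Among all multisets of $k$ integers that have the given sum and whose values fill an interval, take one with the largest sum of squares. It has at least $k-1$ distinct values. Otherwise two entries $u\le v$ could be deleted without changing the set of values, and replacing them by $u-1,v+1$ would increase the sum of squares. If this multiset is listed as $z_1\le\dots\le z_k$, then $(z_j-j)_j$ is nonincreasing and balanced. So the balanced diagram minimizes the left side.
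\end{proof}

For $2\le K\le L$ define, on the integers,
\[
\psi(a)=\psi_{K,L}(a):=\begin{cases}\phi_K(a)&\text{if }K=L,\\ \ind{a\notin K\Z}&\text{if }K<L.\end{cases}
\]
This function is even, $K$-periodic and subadditive, and it is nondecreasing in $L$. For $\mm=(m_1,\dots,m_K)\in\Z^K$ let $m_t^*:=|\{j:m_j\ge t\}|$, and set
\[
F(\mm):=\sum_{j=1}^K\phi_L(m_j)+\sum_{t\in\Z}\psi(m^*_t),\qquad F_0(M):=K\phi_L(M/K)+\psi(M).
\]
A balanced vector with sum $M$ has $F(\mm)=F_0(M)$.

\begin{lem}[Two-dimensional inequality]\label{lem:2d}
If $\mm\in\{0,\dots,L\}^K$ has sum $M$, then $F(\mm)\ge F_0(M)$.
\end{lem}
\begin{proof}
Both sides are invariant under the reflection $m_j\mapsto L-m_j$. We distinguish three cases.

\smallskip
(a) \textit{$K<L$.} Here $\sum_t\psi(m_t^*)$ is the range $R$ of $\mm$, and we may assume $R\ge2$. It suffices to show that
\begin{equation}\label{eq:jensen}
K\phi_L(M/K)-\sum_j\phi_L(m_j)\le R-1.
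\end{equation}
Let $h$ be the chord of $\xi_L$ over the interval $[\min_jm_j,\max_jm_j]$, and let $\Delta$ be the maximum of $\xi_L-h$ on that interval. By concavity $\xi_L(m_j)\ge h(m_j)$, so the left side of~\eqref{eq:jensen} is at most $K\Delta/\gamma_L$. It is therefore enough to have
\begin{equation}\label{eq:Delta}
\Delta\le c(c+1)\frac{R-1}{L-1},\qquad c=\lfloor(L-1)/2\rfloor.
\end{equation}
Consecutive slopes of $\xi_L$ on $[0,L]$ differ by at most $2$, so $\Delta\le\lfloor R^2/4\rfloor$. Also, for an integer $k$, we have $\lfloor R^2/4\rfloor\le(R-1)(k+1)/2$ whenever $2\le R\le2k+1$. With $k=c$ this gives~\eqref{eq:Delta} for $L=2c+1$. With $k=c-1$ it gives~\eqref{eq:Delta} for $L=2c+2$ and $R\le2c-1$.

Now let $L=2c+2$ and $R\ge2c$. Up to reflection the interval is $[0,L]$, $[0,L-1]$, $[1,L-1]$ or $[0,L-2]$. In each case the slope of $h$ lies in $[0,2]$, so $\Delta=c(c+1)-h(c)$, and~\eqref{eq:Delta} reads
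\[
h(c)\ge\frac{c(c+1)}{2c+1}(L-R).
\]
The four values of $h(c)$ are $0$, $2c^2/(2c+1)$, $2c$ and $2c-1$. The inequality holds in all cases except the last one with $c=1$. There $L=4$, $K\le3$, and $\phi_4(a)=\min\{a,1\}$ on $[0,2]$. The left side of~\eqref{eq:jensen} is then the smaller of the number of $0$'s and the number of $2$'s in $\mm$, which is at most $1=R-1$.

\smallskip
When $K=L$, sort $\mm$ and view it as the row lengths of a Young diagram $\lambda$ in the $K\times K$ square. The column lengths are $m_1^*,\dots,m_K^*$, so
\[
\gamma_KF(\mm)=\Xi(\lambda):=\sum_\ell\xi_K(|\lambda\cap\ell|).
\]
We must show that $\Xi(\lambda)\ge\Xi(\lambda_0)$, where $\lambda_0$ is the diagram with $M$ cells and balanced rows.

\smallskip
(b) \textit{$K=L$ is odd or equal to $2$.} This is Lemma~\ref{lem:lindsey}.

\smallskip
(c) \textit{$K=L=2k\ge4$.} By reflection assume $M\le2k^2$. Cut the square into four $k\times k$ quadrants. Let $\lambda$ have $a$ cells in the quadrant at its corner, $e$ cells in the opposite quadrant, and $b,b'$ cells in the other two. For each row or column $\ell$, the number $\|\,|\lambda\cap\ell|\,\|_K$ is the number of cells in the first half of $\ell$ minus the number in the second half. Summing over $\ell$, and using $\xi_K=\chi_K-\|\cdot\|_K=\chi_k+(k-1)\|\cdot\|_K$, we get
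\begin{equation}\label{eq:twoforms}
\Xi(\lambda)=\sum_\ell\chi_K(|\lambda\cap\ell|)-2(a-e)=\sum_\ell\chi_k(|\lambda\cap\ell|)+2(k-1)(a-e).
\end{equation}
The rows of $\lambda_0$ have length at most $k$. So $\lambda_0$ has some number $a_0$ of cells in the corner quadrant, $M-a_0\le k^2$ cells in one adjacent quadrant, and no others. If $a-e\le a_0$, the first expression in~\eqref{eq:twoforms} and Lemma~\ref{lem:lindsey} give $\Xi(\lambda)\ge\Xi(\lambda_0)$.

Suppose that $a-e>a_0$, and let $Q(y):=k\chi_k(y/k)$. One half of each $\ell$ is empty or full, so $\chi_k(|\lambda\cap\ell|)$ is the sum of the corresponding terms for the two halves. Lemma~\ref{lem:lindsey} in each quadrant and the subadditivity of $\chi_k$ give
\begin{equation}\label{eq:quad}
\Xi(\lambda)\ge\chi_k(M)+Q(a)+Q(b)+Q(b')+Q(e)+2(k-1)(a-e).
\end{equation}
For $\lambda_0$ this is an equality, because its quadrants are balanced and $k$ divides $a_0$ or $M-a_0$.

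Let the cells of $\lambda$ in the opposite quadrant occupy $p$ rows and $p'$ columns. Then $e\le pp'$ and, after naming $b,b'$ suitably, $b\ge pk$ and $b'\ge p'k$. Since $b+b'\le M-a_0\le k^2$ and $Q$ is concave on $[0,k^2]$,
\[
Q(b)+Q(b')-Q(b+b')\ge Q(pk)+Q(p'k)-Q(pk+p'k)=2kpp'\ge2ke.
\]
Also $Q(b+b')+Q(e)\ge Q(M-a)$. Hence~\eqref{eq:quad} yields
\[
\Xi(\lambda)\ge\chi_k(M)+Q(a)+Q(M-a)+2(k-1)a.
\]
The right side is nondecreasing in $a$, because $Q$ is $(k-1)$-Lipschitz. At $a=a_0$ it equals $\Xi(\lambda_0)$.
\end{proof}

The next lemma shows that it never pays to distribute a set unevenly among the slices in the shortest direction.

\begin{lem}[Balancing]\label{lem:bal}
Let $2\le K\le L_1\le\dots\le L_s$ with $s\ge1$, and let $g=g_{L_1,\dots,L_s}$. If $\mm\in\Z^K$ has sum $M$ and range $R$, then
\begin{equation}\label{eq:bal}
\sum_jg(m_j)+R\ge Kg(M/K)+\psi_{K,L_1}(M).
\end{equation}
\end{lem}
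\begin{proof}
Write $L=L_1$, $\psi=\psi_{K,L}$ and $\hat g=g_{L_2,\dots,L_s}$. We may assume that~\eqref{eq:bal} holds with $\hat g$ in place of $g$ and with the same $\psi$. For $s=1$ this is the trivial bound $R\ge\psi(M)$. For $s\ge2$ it follows by induction, since $\psi_{K,L_2}\ge\psi$.

\smallskip
\textit{Step 1: reduction to range at most $L$.} For $u=0,\dots,L-1$ let $M_u$ and $R_u$ be the sum and the range of the vector $(\lfloor(m_j+u)/L\rfloor)_j$. For every integer $m$,
\begin{equation}\label{eq:hermite}
m=\sum_u\Big\lfloor\frac{m+u}L\Big\rfloor,\qquad g(m)=\phi_L(m)+\sum_u\hat g\Big(\Big\lfloor\frac{m+u}L\Big\rfloor\Big).
\end{equation}
In particular $R=\sum_uR_u$. Applying the assumption on $\hat g$ for each $u$ gives
\begin{equation}\label{eq:step1}
\sum_jg(m_j)+R\ge\sum_j\phi_L(m_j)+\sum_u\big[K\hat g(M_u/K)+\psi(M_u)\big].
\end{equation}
The right sides of~\eqref{eq:bal} and~\eqref{eq:step1} do not change if we subtract $L$ from one entry of $\mm$ and add $L$ to another. If $R>L$, such a change can be chosen to decrease $\sum_jm_j^2$. So, in comparing these two right sides, we may assume that all $m_j$ lie in an interval $[z,z+L]$ with $z\in\Z$.

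Each vector $(\lfloor(m_j+u)/L\rfloor)_j$ is now balanced, so $K\hat g(M_u/K)=\sum_j\hat g(\lfloor(m_j+u)/L\rfloor)$. If $z<t\le z+L$ and $u\equiv-t\pmod L$, then $\lfloor(m_j+u)/L\rfloor=(t+u)/L-1+\ind{m_j\ge t}$, and hence $M_u\equiv m^*_t\pmod K$. For all other $t$ we have $\psi(m_t^*)=0$. By~\eqref{eq:hermite}, it remains to prove that
\begin{equation}\label{eq:local}
\sum_jg(m_j)+\sum_t\psi(m_t^*)\ge Kg(M/K)+\psi(M)\qquad\text{whenever }R\le L.
\end{equation}

\textit{Step 2: proof of~\eqref{eq:local}.} All $m_j$ lie in $[(l-1)L,(l+1)L]$ for some $l\in\Z$. On this interval $g(m)$ equals $\phi_L(m)-\frac\theta2|m-lL|$ plus an affine function, where $\theta$ is the decrease of the slope of $\hat g$ at $l$. By~\eqref{eq:kink}, $\theta\le2/\gamma_L$. The affine part cancels in~\eqref{eq:local}.

Subtract $lL$ from all entries. Let $\mm^+$ and $\mm^-$ be the positive and negative parts of the resulting vector, with sums $M^+,M^-\ge0$. Since $\phi_L$ and $\psi$ are even and periodic,~\eqref{eq:local} becomes
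\[
F(\mm^+)+F(\mm^-)\ge F_0(M^+-M^-)+\theta\min\{M^+,M^-\}.
\]
By symmetry assume $M^+\ge M^-$, and put $x=M^+/K$ and $y=M^-/K$. By Lemma~\ref{lem:2d} and the subadditivity of $\psi$, it suffices to show that
\begin{equation}\label{eq:straddle}
\phi_L(x)+\phi_L(y)-\phi_L(x-y)\ge2y/\gamma_L.
\end{equation}
This is trivial if $y=0$. Otherwise the largest entries $a,b$ of $\mm^+,\mm^-$ satisfy $a,b\ge1$ and $a+b\le L$, so $v:=L-x\ge1$. If $\mm^+$ has $p$ nonzero entries, then
\[
y^2\le xy\le\frac{p(K-p)}{K^2}\,ab\le\frac{L^2}{16}.
\]
Note that $v+y\le L$. By the symmetry and concavity of $\phi_L$ on $[0,L]$, the left side of~\eqref{eq:straddle} is
\[
\phi_L(v)+\phi_L(y)-\phi_L(v+y)=\int_0^y\big(\phi_L'(t)-\phi_L'(t+v)\big)dt\ge\int_0^y\big(\phi_L'(t)-\phi_L'(t+1)\big)dt.
\]
Since $y\le L/4$, the last integral equals $2y/\gamma_L$ by~\eqref{eq:drop}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
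For $d=1$ the claim holds because $\phi_{K_1}\le1$ and $\phi_{K_1}$ vanishes at $0$ and $K_1$. For $d\ge2$, let $\mm$ be the vector of sizes of the slices in direction $1$, and let $R$ be its range. By~\eqref{eq:slices}, induction and Lemma~\ref{lem:bal},
\[
n(A)\ge\sum_jg_{K_2,\dots,K_d}(m_j)+R\ge K_1\,g_{K_2,\dots,K_d}(|A|/K_1)+\phi_{K_1}(|A|)=g_{K_1,\dots,K_d}(|A|).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:land}}\label{sub:pf}
Let $v_1,\dots,v_N$ be an ordering that attains the cutwidth, and let $A_t:=\{v_1,\dots,v_t\}$.

(i) Recoloring the vertices in this order gives $\Phi(\bs_a,\bs_b)\le\cw(G)$. Conversely, along any path $(\sigma_t)$ from $\bs_a$ to $\bs_b$, the sets $\sigma_t^{-1}(b)$ form a set path from $\emptyset$ to $V$, and $H(\sigma_t)\ge|\partial\sigma_t^{-1}(b)|$. Now apply Lemma~\ref{lem:mono}.

(ii) Let $\sigma\notin\Xs$ and use Lemma~\ref{lem:exp} with the color $a=\sigma(v_1)$. For $t\ge1$ the set $A_t\cap S$ contains $v_1$ and is not $V$, so it has a boundary edge. Hence $\sigma,\sigma^{A_1},\dots,\sigma^{A_N}=\bs_a$ is a path of height at most $H(\sigma)+\cw(G)-1$.

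(iii) Proposition~\ref{prop:ref} gives $\cw(\Lambda)\le\Gamma(\Lambda)$. Let $m$ be the index of the vertex $x$ with $(x_1,\dots,x_r)=(1,0,1,0,\dots)$ and $x_i=\lfloor(K_i-1)/2\rfloor$ for $i>r$. For $i>r$, the number $m/N_{i-1}$ lies in $[x_i,x_i+1)$ modulo $K_i$, so $\phi_{K_i}(m/N_{i-1})=1$. For $i\le r$ we have $N_{i-1}\phi_2(m/N_{i-1})=\|m\|_{2^i}$, and~\eqref{eq:cube} is an equality. Thus $w\,g_{K_1,\dots,K_d}(m)=\Gamma(\Lambda)$. By~\eqref{eq:lines} and Proposition~\ref{prop:iso}, $\cw(\Lambda)\ge|\partial A_m|\ge\Gamma(\Lambda)$.\qed

\subsection{Gates between stable configurations}\label{sub:gates}
We now show that, on a large grid, every optimal path must perform almost every move of the reference path, up to symmetry. In this subsection $K_1\ge3$, so that $\Gamma(\Lambda)=wW(\Lambda)$ with $W(\Lambda):=\sum_{i=1}^dN_{i-1}$. Let $\nu(A):=|A|/N$ be the \textit{density} of $A$, and let $p_i(A):=n_i(A)K_i/N$ be the fraction of lines in direction $i$ that are mixed. Put
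\[
\eta:=2/K_1,\qquad C_0:=6+2(2d+1)^2.
\]

\begin{lem}[Two coarse estimates]\label{lem:coarse}
Let $A\subseteq V$.
\begin{itemize}
\item[\textup{(a)}] If $A\ne\emptyset,V$, then $\sum_ip_i(A)\ge(1-2^{-1/d})\min\{\nu(A),1-\nu(A)\}^{1-1/d}$.
\item[\textup{(b)}] If $|A|=\lfloor N/2\rfloor$ and $\sum_ip_i(A)\le1+\eta$, then $p_i(A)\ge1-C_0\eta$ for some $i$.
\end{itemize}
\end{lem}
\begin{proof}
(a) By complementation assume $\nu=\nu(A)\le1/2$. Let $\pi_i$ be the fraction of lines in direction $i$ that meet $A$. The Loomis--Whitney inequality~\cite{LW} states that $\nu^{d-1}\le\prod_i\pi_i$. Hence, for some $i$, we have $p_i\ge\pi_i-\nu\ge\nu^{1-1/d}(1-\nu^{1/d})$.

(b) Let $f=2\cdot\mathbf 1_A-1$. Let $f=\sum_{S\subseteq\{1,\dots,d\}}f_S$ be its orthogonal decomposition under the uniform measure on $V$, in which $f_S$ depends only on the coordinates in $S$ and has mean zero in each of them~\cite[Section~8.3]{OD}. The sum $\sum_{S\ni i}\|f_S\|_2^2$ is the average variance of $f$ on a line in direction $i$, so it is at most $p_i$. Thus
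\[
\sum_S|S|\,\|f_S\|_2^2\le1+\eta,\qquad\sum_S\|f_S\|_2^2=1,\qquad\|f_\emptyset\|_2^2\le N^{-2}\le\eta.
\]
It follows that $h:=\sum_if_{\{i\}}$ satisfies $\|f-h\|_2^2\le3\eta$, and that the numbers $a_i:=\|f_{\{i\}}\|_2^2$ satisfy $1-3\eta\le\sum_ia_i\le1$. The components of order two of $h^2-1$ are the functions $2f_{\{i\}}f_{\{j\}}$. Since $h^2-1=(h-f)(h+f)$ and $|h+f|\le2d+1$,
\[
4\sum_{i<j}a_ia_j\le\|h^2-1\|_2^2\le3(2d+1)^2\eta.
\]
Therefore $\max_ip_i\ge\max_ia_i\ge\sum_ia_i^2=(\sum_ia_i)^2-2\sum_{i<j}a_ia_j\ge1-C_0\eta$.
\end{proof}

Let $\cG$ be the group of maps $\pi\circ(\varphi_1\times\dots\times\varphi_d)$ of $V$, where $\varphi_i$ is any permutation of $\{0,\dots,K_i-1\}$ and $\pi$ permutes coordinates of equal side length. These maps preserve $n(\cdot)$. If $x\in V$ has index $m$, an \textit{$x$-step} is the image of the unordered pair $\{I_m,I_{m+1}\}$ under an element of $\cG$.

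Call $x$ \textit{$\eps$-central} if $2\eps K_i\le x_i\le(1-2\eps)K_i$ for all $i$. If in addition $\eps K_1\ge1$, then~\eqref{eq:lex} shows that both sets of an $x$-step have exactly $W(\Lambda)$ mixed lines. Call a set path \textit{low} if $n(A)\le W(\Lambda)$ for all its sets $A$.

\begin{prop}[Unavoidable steps]\label{prop:steps}
For every $d\ge1$ there is a constant $B_d\ge1$ with the following property. Let $0<\eps\le1/4$ satisfy $K_1\eps^{\max\{d-1,1\}}\ge B_d$, and let $x$ be $\eps$-central. Then every low set path from a set of density at most $\eps$ to a set of density at least $1-\eps$ has two consecutive terms that form an $x$-step.
\end{prop}
\begin{proof}
For $d=1$ take $B_1=1$. The size of the set must pass from $x_1$ to $x_1+1$, and this is an $x$-step. Let $d\ge2$ and argue by induction. We take $B_d\ge B_{d-1}$ large in terms of $d$ only, and repeatedly use
\begin{equation}\label{eq:small}
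\eta\le2\eps^{d-1}/B_d,\qquad\eps K_1\ge B_d.
\end{equation}

\textit{Step 1: choice of a direction.} Passing to a subpath, we may assume that only the first set has density at most $\eps$ and only the last has density at least $1-\eps$. All densities then lie in $[\eps/2,1-\eps/2]$. Since $W(\Lambda)\le(1+\eta)N_{d-1}$, every set $A$ on the path satisfies
\[
\sum_ip_i(A)\,K_d/K_i\le1+\eta.
\]
Some set on the path has size $\lfloor N/2\rfloor$. By Lemma~\ref{lem:coarse}(b) it has $p_i\ge1-C_0\eta$ for some $i$, and then $K_d\le2K_i$. Fix this $i$. If $K_i=K_d$, we apply to the path the exchange of coordinates $i$ and $d$, which lies in $\cG$. We may thus assume that either $i=d$ or $K_i<K_d$.

Write $K=K_i$ and $N'=N/K$, and let $\Lambda'$ be the grid with the $i$-th factor removed. From now on slices are taken in direction $i$. We have $N'\ge N_{d-1}$, and the sides of $\Lambda'$ are termwise at least $K_1,\dots,K_{d-1}$. Hence
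\begin{equation}\label{eq:WW}
W(\Lambda)\le N'+W(\Lambda'),\qquad\text{with strict inequality if }K_i<K_d.
\end{equation}

\textit{Step 2: the set stays close to a union of full slices.} Call a slice \textit{light} if its density in $\Lambda'$ is at most $\eps/8$, and \textit{heavy} if it is at least $1-\eps/8$. We claim that every set $A$ on the path satisfies
\begin{gather}
\#\{\text{heavy slices}\}\ge(\nu(A)-\eps/4)K,\qquad\#\{\text{light slices}\}\ge(1-\nu(A)-\eps/4)K,\label{eq:count}\\
n(A)\ge N'+n(A^j)+\tfrac12\sum_{l\ne j}n(A^l)\qquad\text{for every }j.\label{eq:rigid}
\end{gather}
Put $\zeta=\zeta(A):=1-p_i(A)$, and assume for the moment that $\zeta\le C_0\eta$. Let $\alpha:=(d-2)/(d-1)$. By Lemma~\ref{lem:coarse}(a) in $\Lambda'$ and $K_d\le2K$, there is $c_0=c_0(d)>0$ such that every slice of density $\nu_l\notin\{0,1\}$ satisfies
\begin{equation}\label{eq:sliceiso}
n(A^l)\ge c_0\frac{N'}K\min\{\nu_l,1-\nu_l\}^\alpha.
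\end{equation}
On the other hand,~\eqref{eq:slices} gives
\begin{equation}\label{eq:budget}
\sum_ln(A^l)=n(A)-(1-\zeta)N'\le(\eta+\zeta)N'.
\end{equation}
So at most $2C_0\eta K/(c_0(\eps/8)^\alpha)$ slices are neither light nor heavy. By~\eqref{eq:small} and $1+\alpha\le d-1$, this number is at most $\eps K/8$, and~\eqref{eq:count} follows.

In particular, for any $j$, there are at least $\eps K/4-1\ge\eps K/8$ light slices other than $A^j$, and the same holds for heavy slices. Suppose $\zeta>0$. Of the $\zeta N'$ unmixed lines in direction $i$, at least half lie inside $A$ or at least half lie outside $A$. In the first case every light slice has density at least $\zeta/2$. In the second, every heavy slice has density at most $1-\zeta/2$. In both cases~\eqref{eq:sliceiso} gives
\[
\sum_{l\ne j}n(A^l)\ge\frac{c_0\eps}{16}\,\zeta^\alpha N'.
\]
By~\eqref{eq:small}, $\zeta^{1-\alpha}\le(2C_0/B_d)^{1/(d-1)}\eps\le c_0\eps/32$. Therefore
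\begin{equation}\label{eq:gain}
\sum_{l\ne j}n(A^l)\ge2\zeta N',
\end{equation}
which also holds trivially when $\zeta=0$. Combined with the identity in~\eqref{eq:budget}, this proves~\eqref{eq:rigid}.

It remains to remove the assumption $\zeta\le C_0\eta$. Whenever it holds,~\eqref{eq:budget} and~\eqref{eq:gain} improve it to $\zeta\le\eta$. One step of the path changes $\zeta$ by at most $1/N'\le\eta$, so the assumption then holds for the neighbors of $A$ on the path. It holds for the set chosen in Step~1, hence along the whole path.

\smallskip
\textit{Step 3: induction inside a slice.} By~\eqref{eq:WW} and~\eqref{eq:rigid}, every slice of every set on the path has at most $W(\Lambda')$ mixed lines. Let $x'$ be $x$ with its $i$-th coordinate deleted; it is $\eps$-central in $\Lambda'$. Call a slice \textit{early} if it can be reached from a set of density at most $\eps$ by a low set path in $\Lambda'$ with no $x'$-step. Otherwise call it \textit{late}. Light slices are early, and heavy slices are late by the induction hypothesis.

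By~\eqref{eq:count}, the first set of the path has at most $\frac54\eps K\le x_i$ late slices, and the last set has at least $(1-\frac54\eps)K>x_i$. Each step changes at most one slice, so at some step the number of late slices passes from $x_i$ to $x_i+1$. The slice $A^j$ that changes goes from early to late. It therefore performs an $x'$-step, and $n(A^j)=W(\Lambda')$.

Since the path is low,~\eqref{eq:WW} and~\eqref{eq:rigid} now force $i=d$ and $n(A^l)=0$ for all $l\ne j$. So every other slice is empty or full, and exactly $x_d$ of them are full. This step is an $x$-step.
\end{proof}

We return to Potts configurations. Let $\cA\subseteq\cG$ be the subgroup in which every $\varphi_i$ is an automorphism of the $i$-th path or cycle. Each factor has $2$ automorphisms in the open case and $2K_i$ in the periodic case, so
\begin{equation}\label{eq:kappa0}
\kappa_0=N/|\cA|.
\end{equation}
For $\varphi\in\cA$ and a color $b\ne1$, define a \textit{reference path} $\omega^{\varphi,b}$ from $\bs_1$ to $\bs_b$: the configuration $\omega^{\varphi,b}_m$ has color $b$ on $\varphi(I_m)$ and color $1$ elsewhere. Its height is $\Gamma(\Lambda)$. If $x$ has index $m$, let $\Pi_x$ be the set of all moves $\{\omega^{\varphi,b}_m,\omega^{\varphi,b}_{m+1}\}$. The sets $\Pi_x$ are pairwise disjoint, and $|\Pi_x|\le(q-1)|\cA|$.

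\begin{cor}[Gates]\label{cor:gates}
Let $\eps$ and $x$ be as in Proposition~\ref{prop:steps}. Every path from $\bs_1$ to $\Xs\setminus\{\bs_1\}$ of height at most $\Gamma(\Lambda)$ contains a move of $\Pi_x$.
\end{cor}
\begin{proof}
Let $(\sigma_t)$ be such a path and let $A_t:=\{v:\sigma_t(v)\ne1\}$. Then
\begin{equation}\label{eq:chain}
w\,n(A_t)\le|\partial A_t|\le H(\sigma_t)\le wW(\Lambda).
\end{equation}
So $(A_t)$ is a low set path from $\emptyset$ to $V$, and it contains an $x$-step $\{\varphi(I_m),\varphi(I_{m+1})\}$ with $\varphi\in\cG$. At the two corresponding times, equality holds throughout~\eqref{eq:chain}.

Apply the equality case of~\eqref{eq:lines} to the lines through $\varphi(x)$. It shows that the nested sets $\varphi_i(\{0,\dots,x_i-1\})$ and $\varphi_i(\{0,\dots,x_i\})$ are both arcs, or both intervals containing the same endpoint. Some automorphism of the $i$-th factor produces the same two images. The $x$-step depends on $\varphi_i$ only through these images, so we may take $\varphi\in\cA$.

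Finally, $H(\sigma_t)=|\partial A_t|$ means that no edge inside $A_t$ has endpoints of different colors. The sets $\varphi(I_m)\subset\varphi(I_{m+1})$ are nonempty and connected, so both carry one and the same color $b\ne1$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}
Let $\Gamma:=\cw(G)$. By Theorem~\ref{thm:land}(iii), statements (i)--(iii) of Theorem~\ref{thm:main} are a special case of Theorem~\ref{thm:general}, so $G$ is arbitrary until Subsection~\ref{sub:pref}.

For a move $e=\{\sigma,\sigma'\}$ and $f:\cX\to\R$, let $H(e)$ be the height of $e$ and let $|\nabla f(e)|:=|f(\sigma)-f(\sigma')|$. Let $\cF$ be the set of functions that equal $1$ at $\bs_1$, vanish on $\Xs\setminus\{\bs_1\}$, and have $|\nabla f(e)|=0$ whenever $H(e)<\Gamma$. Define $\kappa$ by
\begin{equation}\label{eq:kappa}
\frac{q-1}\kappa:=\min_{f\in\cF}\cD(f),\qquad\cD(f):=\sum_{e:\,H(e)=\Gamma}|\nabla f(e)|^2.
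\end{equation}
By Theorem~\ref{thm:land}(i), $\cF$ contains the indicator of $\{\sigma:\Phi(\bs_1,\sigma)<\Gamma\}$. The minimum is positive because some path of height $\Gamma$ joins $\bs_1$ to $\bs_2$. Hence $0<\kappa<\infty$.

\subsection{Mean and distribution of the tunneling times (Proof of Theorem~\ref{thm:main}(i)--(ii))}
The Dirichlet form of the chain is
\[
\cE(f):=\langle f,(I-P_\beta)f\rangle_{\mu_\beta}=\frac1{qNZ_\beta}\sum_e\exp(-\beta H(e))\,|\nabla f(e)|^2,
\]
and $Z_\beta\to q$. Let $h_a(\sigma)$ be the probability that $\bs_a$ is the first stable configuration visited from $\sigma$, time $0$ included. The function $h_1$ is harmonic off $\Xs$, so it minimizes $\cE$ among functions with the same values on $\Xs$. Comparing it with a minimizer in~\eqref{eq:kappa} gives
\[
\limsup_{\beta\to\infty}q^2Ne^{\beta\Gamma}\cE(h_1)\le(q-1)/\kappa.
\]
In particular $|\nabla h_1(e)|\to0$ if $H(e)<\Gamma$. Since $0\le h_1\le1$, every sequence $\beta\to\infty$ has a subsequence along which $h_1$ converges to an element of $\cF$. This gives the matching lower bound, and so
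\begin{equation}\label{eq:cap}
\cE(h_1)\sim\frac{q-1}{q^2T_\beta}.
\end{equation}

Start the chain in $\Xs$, let $0=\theta_0<\theta_1<\dots$ be the times at which it is in $\Xs$, and put $Y_k:=X_{\theta_k}$. By the symmetry between colors, $Y$ stays put with some probability $1-p_\beta$ and otherwise jumps to a uniformly chosen different state. Since $\cE(h_1)=\mu_\beta(\bs_1)\,(I-P_\beta)h_1(\bs_1)=\mu_\beta(\bs_1)p_\beta$, we get
\begin{equation}\label{eq:p}
p_\beta\sim\frac{q-1}{qT_\beta}.
\end{equation}
By Kac's formula and symmetry, the mean return time to $\Xs$ from each stable configuration is $1/\mu_\beta(\Xs)$, which tends to $1$.

Each of the two tunneling times equals $\theta_J$, where $J$ is the corresponding hitting time of $Y$. The variable $J$ is geometric, with parameter $p_\beta$ for the target $\Xs\setminus\{\bs\}$ and $p_\beta/(q-1)$ for the target $\bs'$. Wald's identity gives $\E\theta_J=\E J/\mu_\beta(\Xs)\sim\E J$, and (i) follows from~\eqref{eq:p}. As $\theta_J\ge J$, we also get $(\theta_J-J)/\E J\to0$ in $L^1$. Since $J/\E J$ converges in distribution to $\mathrm{Exp}(1)$, this proves (ii).

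\subsection{Spectral gap and mixing time (Proof of Theorem~\ref{thm:main}(iii))}
Let $f_0$ vanish on $\Xs$. For each $\sigma\notin\Xs$, bound $f_0(\sigma)^2$ by the Cauchy--Schwarz inequality along a path from $\sigma$ to $\Xs$ of height at most $H(\sigma)+\Gamma-1$. Such a path exists by Theorem~\ref{thm:land}(ii). Summing over $\sigma$ gives
\begin{equation}\label{eq:poinc}
\mu_\beta(f_0^2)\le Ce^{\beta(\Gamma-1)}\cE(f_0),
\end{equation}
with $C$ independent of $\beta$.

Recall that $1/\rho_\beta$ is the maximum of $\Var_{\mu_\beta}(f)/\cE(f)$ over nonconstant $f$. After subtracting a constant, write $f=h+f_0$, where $h=\sum_au_ah_a$ with $\sum_au_a=0$ and $f_0$ vanishes on $\Xs$. By harmonicity $\cE(f)=\cE(h)+\cE(f_0)$. The symmetry between colors and the identity $\sum_ah_a=1$ give $\cE(h)=\frac q{q-1}\cE(h_1)\sum_au_a^2$. Moreover $\Var(h)=(1/q+o(1))\sum_au_a^2$, uniformly in $(u_a)$.

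By~\eqref{eq:cap} and~\eqref{eq:poinc}, it follows that $\Var(h)=(1+o(1))T_\beta\cE(h)$ and $\Var(f_0)\le o(T_\beta)\cE(f_0)$. The triangle and Cauchy--Schwarz inequalities give $\Var(f)\le(1+o(1))T_\beta\cE(f)$, and $f=h$ attains this bound. Hence $\rho_\beta\sim1/T_\beta$.

For the mixing time, write $\Delta_\sigma(t):=\|P^t_\beta(\sigma,\cdot)-\mu_\beta\|_{\rm TV}$. Start at $\bs_1$, and let $t$ be an integer with $t\sim sT_\beta$ for a fixed $s>0$. By stationarity, $\Prob(X_t\notin\Xs)\le\mu_\beta(\cX\setminus\Xs)/\mu_\beta(\bs_1)\to0$. Also $\E(\theta_t-t)=o(t)$, and $\theta_k-k$ is nondecreasing in $k$. So for each $\delta>0$, with probability tending to one, $X_t=Y_k$ for some $k\in[(1-\delta)t,t]$. The probability that $Y$ jumps during this interval is $O(\delta)$. Hence $\Prob(X_t\ne Y_t)\to0$, and~\eqref{eq:p} yields
\begin{equation}\label{eq:tv}
\Delta_{\bs_1}(t)=\Big(1-\frac1q\Big)\Big(1-\frac{qp_\beta}{q-1}\Big)^t+o(1)\longrightarrow\Big(1-\frac1q\Big)e^{-s}.
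\end{equation}

The restriction of $P_\beta$ to $\cX\setminus\Xs$ is self-adjoint in $L^2(\mu_\beta)$ and has nonnegative entries. By~\eqref{eq:poinc}, its norm is therefore at most $1-C^{-1}e^{-\beta(\Gamma-1)}$. With $t_\beta:=\lceil\beta^2e^{\beta(\Gamma-1)}\rceil=o(T_\beta)$, every $\sigma\notin\Xs$ thus satisfies
\[
\Prob(\tau^\sigma_{\Xs}>t_\beta)\le\mu_\beta(\sigma)^{-1/2}e^{-\beta^2/C}\to0.
\]
The strong Markov property and the monotonicity of $\Delta_{\bs_1}$ now give
\begin{equation}\label{eq:worst}
\Delta_{\bs_1}(t)\le\max_\sigma\Delta_\sigma(t)\le\Delta_{\bs_1}(t-t_\beta)+o(1)\qquad\text{for }t\ge t_\beta.
\end{equation}
Together with~\eqref{eq:tv}, this proves (iii) and completes the proof of Theorem~\ref{thm:general}.

\medskip
\noindent\textbf{Remark.} Some restriction on $\eps$ is necessary, even for the logarithmic asymptotics in~\cite[Theorem~1.1(v)]{NZ}. Indeed, if $\eps>1-1/q$, then~\eqref{eq:worst} with $t=t_\beta$ shows that $t^{\rm mix}_\beta(\eps)\le t_\beta$ for large $\beta$.

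\subsection{The prefactor on large grids (Proof of Theorem~\ref{thm:main}(iv))}\label{sub:pref}
Let $G=\Lambda$ with $d\ge2$ and $K_1\ge3$.

\medskip
\noindent\textit{Lower bound.} This is the Nash-Williams argument for disjoint cutsets. Put $\eps:=(B_d/K_1)^{1/(d-1)}$. We show that $\kappa\ge(1-5d\eps)\kappa_0$, and for this we may assume $\eps\le1/5$. Since $\eps K_1\ge1$, the number $N_\eps$ of $\eps$-central vertices satisfies
\[
N_\eps\ge\prod_i\big((1-4\eps)K_i-1\big)\ge(1-5\eps)^dN\ge(1-5d\eps)N.
\]
For each $\eps$-central $x$, let $f_x$ be the indicator of the set of configurations that can be reached from $\bs_1$ by a path of height at most $\Gamma$ with no move in $\Pi_x$. All moves of $\Pi_x$ have height $\Gamma$, and $f_x$ is constant across every other move of height at most $\Gamma$. By Corollary~\ref{cor:gates}, $f_x\in\cF$. The sets $\Pi_x$ are disjoint, so the average $f$ of the functions $f_x$ satisfies
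\[
\cD(f)\le N_\eps^{-2}\sum_x|\Pi_x|\le(q-1)|\cA|/N_\eps.
\]
By~\eqref{eq:kappa} and~\eqref{eq:kappa0}, $\kappa\ge N_\eps/|\cA|\ge(1-5d\eps)\kappa_0$.

\medskip
\noindent\textit{Upper bound.} For a move $e$ of height $\Gamma$, let $k(e)$ be the number of pairs $(\varphi,b)$ such that $\omega^{\varphi,b}$ contains $e$. Every $f\in\cF$ goes from $1$ to $0$ along each reference path, and it changes only across moves of height $\Gamma$. Hence
\begin{equation}\label{eq:cs}
(q-1)|\cA|\le\sum_ek(e)|\nabla f(e)|\le\Big(\cD(f)\sum_ek(e)^2\Big)^{1/2}.
\end{equation}
Let $e=\{\omega^{\varphi,b}_m,\omega^{\varphi,b}_{m+1}\}$ have height $\Gamma$, and let $x$ have index $m$. By~\eqref{eq:lex}, some $m'\in\{m,m+1\}$ satisfies $\|m'\|_{N_i}\ge N_{i-1}$ for all $i$. The case $i=1$ says that $K_1$ does not divide $m'$. The other cases then give $1\le x_i\le K_i-2$ for $i\ge2$.

The move $e$ determines $b$ and $m$, so $k(e)$ is the number of elements of $\cA$ that preserve both $I_m$ and $I_{m+1}$. Such an element fixes $x$. It does not permute directions, because the numbers $n_i(I_{m'})=N_{i-1}$ are distinct. In coordinate $i$ it is therefore the identity or a reflection about $x_i$, and it preserves $\{0,\dots,x_i-1\}$. This excludes the reflection when $1\le x_i\le K_i-2$. Thus $k(e)=1$ unless $x_1\in\{0,K_1-1\}$, in which case $k(e)\le2$. Summing $k(e)$ along each reference path, we get
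\begin{equation}\label{eq:ksq}
\sum_ek(e)^2\le(q-1)|\cA|\,(K_1+2)\prod_{i=2}^d(K_i-2).
\end{equation}
By~\eqref{eq:cs}, $\kappa\le(K_1+2)\prod_{i\ge2}(K_i-2)/|\cA|\le(1+2/K_1)\kappa_0$.

\medskip
\noindent\textit{Optimality of the error term.} Let $d\ge3$ and let all sides equal $K$. We show that a thin slab can be destroyed below the barrier by drilling a hole through it; compare~\cite{KS3} for $d=3$.

Start from the slab $I_{jK^{d-1}}=\{x:x_d<j\}$, where $1\le j\le K-2$. Empty its lines in direction $d$ one at a time, each from the top down. Take the lines in order of increasing $\max_{i<d}x_i$, breaking ties by increasing $\sum_{i<d}x_i$. Every set $A$ obtained in this way meets each mixed line in an interval containing an endpoint, so $|\partial A|=w\,n(A)$. While a line with $\max_{i<d}x_i=s$ is being emptied,
\[
n(A)\le K^{d-1}-s^{d-1}+j(d-1)(s+1)^{d-2}\le K^{d-1}+C'j^{d-1},
\]
with $C'=C'(d)$. The second inequality holds because the two terms involving $s$ have a nonpositive sum once $s\ge(d-1)2^{d-2}j$.

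Choose $j:=\lfloor(K^{d-2}/C')^{1/(d-1)}\rfloor$, which lies in $[1,K-2]$ for large $K$. Then $n(A)\le K^{d-1}+K^{d-2}<W(\Lambda)$ throughout. By symmetry, every $f\in\cF$ equals $1$ at $\omega^{\varphi,b}_{jK^{d-1}}$ for all $\varphi$ and $b$. So in~\eqref{eq:cs} we need to count only the moves with $x_d\ge j$, and the factor $K_d-2$ in~\eqref{eq:ksq} may be replaced by $K-j$. This gives
\[
\frac\kappa{\kappa_0}\le\Big(1+\frac2K\Big)\Big(1-\frac2K\Big)^{d-2}\Big(1-\frac jK\Big)\le1-\frac jK\le1-c_dK^{-1/(d-1)},
\]
and the proof of Theorem~\ref{thm:main} is complete.\qed

\end{document}
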